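\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,hyperref,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PVa}{\mathsf{PV}(\alpha)}
\newcommand{\Tone}{\mathsf{T}^1_2(\alpha)}
\newcommand{\APC}{\mathsf{APC}_2(\alpha)}
\newcommand{\TX}{\mathsf{T}_X}
\newcommand{\Th}{\mathit{Th}_\forall}
\newcommand{\OPHP}{\mathit{OPHP}}
\newcommand{\WPHP}{\mathit{WPHP}}
\newcommand{\ITER}{\mathit{ITER}}
\newcommand{\cl}{\mathit{cl}}
\newcommand{\dom}{\mathit{dom}}
\newcommand{\Sens}{\mathit{Sens}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

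\begin{document}

\title{\bf Random oracles, NP search problems\\ and a separation of PPAD from PLS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The main classes of total NP search problems are distinct relative to a generic oracle. Independence theorems for relativized bounded arithmetic, such as those of Riis and M\"uller, account for many of these separations. They do not carry over to random oracles, because a reduction that has to work only for almost every oracle may assume that rare local events never occur.

We prove an independence theorem that does hold in this setting. For almost every oracle $X$, the onto pigeonhole principle for polynomial time functions is unprovable from the following axioms taken together: all universal sentences true of $X$, Je\v r\'abek's approximate counting theory $\mathsf{APC}_2$ (which contains $\mathsf T^1_2$), and all weak combinatorial principles in M\"uller's sense. Hence, relative to a random oracle, PPAD is not contained in PLS, PWPP or APPROX, even under Turing reductions. Earlier work in this setting separated PWPP, and the superclass PPA of PPAD, from PLS.

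The proof rests on a lemma saying that a decision list cannot point to a solution of a certain PPAD instance without reading a substantial part of it.\\

\noindent{\bf Keywords:} Bounded arithmetic, NP search problems, Random oracles, Approximate counting
\end{abstract}

\tableofcontents

\section{Introduction}

Total NP search problems are classified by the combinatorial principles that guarantee their solutions \cite{jpy,papa}. The iteration principle $\ITER$ yields the local search class PLS. The weak pigeonhole principle $\WPHP$ yields the collision finding class PWPP. The onto pigeonhole principle $\OPHP$ yields PPAD, the class of Nash equilibria and Brouwer fixed points. One wants to know that different principles yield different classes. As this would imply $\mathrm P\neq\mathrm{NP}$, the question is asked relative to an oracle.\footnote{Section~\ref{sec:prelim} has the definitions.}

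For generic oracles the answers are known. Let $Q_\varphi$ be the task of witnessing a principle $\varphi$ in an exponentially large structure presented by an oracle $\alpha$. Non-reducibility between such tasks \cite{beame,bom,sep} amounts to a separation of the corresponding classes relative to a Cohen-generic oracle \cite{ciy}, and bounded arithmetic supplies general criteria for it. The tasks provably total in $\Tone$ characterize PLS \cite{bk}, so the following theorem \cite{riis,kra} lies behind the generic separation of PPAD from PLS.

\begin{theorem}[Riis 1993]\label{thm:riis}
A finitary combinatorial principle that has no built-in symbols and has an infinite countermodel is unprovable in $\Tone$.
\end{theorem}

M\"uller \cite{mul} obtained this from a general forcing theorem and extended it. Roughly, he calls a principle {\em weak} if already a small fraction of any finite structure contains a witness, and {\em strong} if it has an infinite countermodel whose finite parts can be almost closed under the functions. For example, $\WPHP$ is weak and $\OPHP$ is strong.

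\begin{theorem}[M\"uller 2020]\label{thm:mul}
A strong principle without built-in symbols remains unprovable when $\Tone$ is extended by the universal sentences true for every oracle and by all polynomial time instances of a weak principle.
\end{theorem}

A generic oracle is built by an adversary who defeats each reduction in turn. It says little about instances that can be sampled, and for this reason complexity theory \cite{bg} and cryptography often prefer {\em random} oracles. For these, the two theorems give no information, and the first one fails in its natural reading. The retraction weak pigeonhole principle has infinite countermodels, but at least half of all candidates witness it, so a random oracle makes its search problem solvable in polynomial time.

For other principles even hardness relative to a random oracle was difficult to obtain. Bitansky and Gerichter \cite{bitger} proved it for PLS. The case of PPAD was a long-standing problem, settled recently by Fleming et al.~\cite{fgg}, who also began the study of separations in this model.

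\begin{theorem}[Fleming et al.\ 2026]\label{thm:fgg}
In the random oracle model, {\rm PPAD} is hard on average. Moreover, neither {\rm PWPP} nor {\rm PPA} reduces to {\rm PLS} under public-coin reductions.
\end{theorem}

The same paper shows that problems in the subclass UEOPL can be solved with polynomially many queries to a random oracle. So passing from generic to random oracles does change the map of classes, and one has to ask which separations survive. Since PPAD is a subclass of PPA, Theorem~\ref{thm:fgg} does not separate PPAD from PLS.

\paragraph{Results}
For an oracle $X$, let $\Th(X)$ be the set of universal sentences that are true when $\alpha$ is read as $X$. The base theory of Theorem~\ref{thm:mul} is the intersection of all these theories. For random $X$, the theory $\Th(X)$ is much larger. It knows, for instance, that $X$ has no long runs of zeros, and it contains the correctness of every reduction that works for $X$. Let $\varphi[\PVa]$ denote the principle $\varphi$ for polynomial time structures, and let $\APC\supseteq\Tone$ be Je\v r\'abek's theory of approximate counting \cite{jer}. Our main result is

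\begin{theorem}\label{thm:main}
For almost every oracle $X$, the theory
$$\textstyle
\TX\ :=\ \Th(X)\ \cup\ \APC\ \cup\ \bigcup_{\varphi\text{ weak}}\varphi[\PVa]
$$
does not prove $\OPHP[\PVa]$.
\end{theorem}

For $\OPHP$, and so for the pigeonhole and parity principles above it, this extends Theorems~\ref{thm:riis} and~\ref{thm:mul} to random oracles and to a stronger theory. The difficulty lies in $\Th(X)$. Without it, the unprovability of $\OPHP$ in bounded arithmetic is classical \cite{ajtai,kpw,pbi}.

The search problems provably total in $\APC$ form the class APPROX. It contains PLS, PWPP and the problems given by Ramsey's theorem and the ordering principle \cite{kt}.

\begin{corollary}\label{cor:main}
For almost every oracle $X$, some problem in $\mathrm{PPAD}^X$ is not Turing reducible, relative to $X$, to any problem in $\mathrm{PLS}^X$, $\mathrm{PWPP}^X$ or $\mathrm{APPROX}^X$.
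\end{corollary}

Thus, relative to a random oracle, none of PPAD, PPADS, PPA and PPP is contained in PLS or in PWPP. We know of no earlier separation of PPAD from either class in this setting. For PLS we also give a quantitative version. By averaging, it applies to randomized reductions too.

\begin{theorem}\label{thm:quant}
For every large $s$ there is an instance $\mathcal A_s$ of $\OPHP$, computed by oracle circuits of size $s^{O(1)}$, with the following property. Take any instance of $\ITER$ and any map $h$ from its universe to that of $\mathcal A_s$, where each value of the instance and of $h$ is computed by a decision tree of depth at most $2^{s/3}$. Then for all but a fraction $2^{-s}$ of the oracles, $h$ maps some witness of $\ITER$ to a non-witness of $\OPHP$.
\end{theorem}

Riis' argument takes the best state of a local search that is compatible with a forcing condition, and then chooses the oracle so that the search can make one more step. We may not choose the oracle, since any change could cause one of the rare events that $\Th(X)$ excludes. So we keep $X$ and choose the numbers instead: our model is a substructure of a nonstandard extension of $\langle\N,X\rangle$ that omits all solutions.

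The best state that has not yet seen a solution is selected by a decision list. We must show that the next step does not run into one. This is not a query lower bound, because the failure of all earlier entries of a list carries information about bits that the selected entry never reads. Our Core Lemma~\ref{lem:core} shows that this information does not help. Its proof moves an oracle at which a given codeword is a solution to a uniformly distributed one, using few and well spread bit flips. The codeword can then be recovered from the sensitive positions of the list.

Several ingredients are borrowed. Our instance is a codeword finding problem in the style of Yamakawa and Zhandry \cite{yz}. Its totality comes from a signed count, as suggested by the link between PPAD and Nullstellensatz \cite{sep}, and from the involution principle of Garsia and Milne \cite{gm}. Hard PPAD instances for random oracles first appeared in \cite{fgg}. We claim no novelty for their existence, and our construction may overlap with theirs. The code and its expansion are due to Guruswami, Umans and Vadhan \cite{guv}, in a linear form noted by Cheraghchi \cite{cher}. Closures in expanders are standard in proof complexity \cite{abrw}, and Lemma~\ref{lem:sens} is a variant of known tail bounds for sensitivity \cite{gstw}. The closest relative of the Core Lemma known to us is the fixing lemma of Pudl\'ak and Thapen \cite{pt}, which was applied to $\APC$ in \cite{kt}. Models built from random variables go back to Kraj\'i\v cek \cite{kraforce}.

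\section{Bounded arithmetic for a fixed oracle}\label{sec:prelim}

This section defines the theories and classes used above. We follow the set-up of \cite{mul} and refer to \cite{kra} for background.

\subsection{Theories}

We write $[m]:=\{0,\ldots,m-1\}$. The language $\PVa$ has the order $<$, a predicate $\alpha$, and a function symbol for each polynomial time oracle machine. An oracle $X\subseteq\N$ gives the standard structure $\langle\N,X\rangle$, whose universal theory is $\Th(X)$. A {\em random oracle} contains each number independently with probability $1/2$.

All our theories contain the universal sentences true for every oracle. The theory $\Tone$ adds the least number principle for formulas $\exists w{<}t\;\psi$ with $\psi$ quantifier free. This is equivalent to the usual axiomatization by $\Sigma^b_1$-induction.

A {\em $\mathrm{P}^{\mathrm{NP}}$ machine} is a polynomial time oracle machine $\mathbb A$ that may also ask queries $q$ of the form ``is there $w<t(q)$ with $f(w,q)=0$?'', for fixed $f,t\in\PVa$. A {\em computation} of $\mathbb A$ is a coded sequence of queries and answers that follows the program, includes a witness for each positive answer, and is such that no negative answer has a witness. As in \cite{kt}, the theory $\APC$ extends $\Tone$ by the following axiom for each $\mathbb A$: for all $a>0$ and $\bar z$ there is $v<2a$ such that no computation of $\mathbb A$ on an input $(u,\bar z)$ with $u<a$ outputs $v$.

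\subsection{Principles}

A {\em finitary combinatorial principle} in a finite language $L$ is a sentence
$$\textstyle
\varphi=\exists\bar y\ \bigvee_{i}\bigwedge_{j}\lambda_{ij}
$$
that holds in every $L$-structure with a universe $[m]$, $m>0$. Each literal $\lambda_{ij}$ applies at most one symbol to variables. This symbol is from $L$, or is a {\em built-in} oracle-free polynomial time function or relation. We write examples with nested terms, which can be removed using more variables. The principle $\OPHP$ is
$$
\exists x\ \big(g(c)\neq c\ \vee\ f(x)=c\ \vee\ g(f(x))\neq x\ \vee\ (x\neq c\wedge f(g(x))\neq x)\big).
$$
The principle $\ITER$, with built-in $0$ and $<$, is
$$
\exists y\ \big(F(0)=0\ \vee\ F(y)<y\ \vee\ (y<F(y)\wedge F(F(y))=F(y))\big).
$$
The principle $\WPHP$ says that a binary function has a collision (on universes with at least two points).

A {\em cell} of an $L$-structure is a symbol of $L$ together with a tuple of arguments. Let $s_L(m)$ be the number of cells on universe $[m]$. A set of cells {\em verifies} $\varphi$ if, for some $i$ and $\bar y$, all literals $\lambda_{ij}(\bar y)$ are true and mention only cells of the set. The {\em determinacy} $d_\varphi(m)$ is the least $k$ such that any $k$ cells of any structure on $[m]$ verify $\varphi$. The principle is {\em weak} if $s_L(m)\ge m^{\Omega(1)}d_\varphi(m)$. For instance, $\WPHP$ has $m^2$ cells and determinacy $m+1$. We shall use only that a weak principle satisfies $d_\varphi(m)\le s_L(m)/2$ for large $m$.

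The scheme $\varphi[\PVa]$ states that $\varphi$ holds in every structure on a universe $[m]$ whose symbols are computed by $\PVa$-functions with parameters, function values being truncated at $m-1$.

\subsection{Reductions}

Fix an oracle $X$. The class $\mathrm{PPAD}^X$ consists of the total $\mathrm{NP}^X$ search problems that reduce in polynomial time to finding a witness of $\OPHP$ in a structure as just described. The reduction may query $X$ and {\em needs to be correct only for $X$}. The classes $\mathrm{PLS}^X$ and $\mathrm{PWPP}^X$ are defined likewise from $\ITER$ and $\WPHP$. Following \cite{kt}, $\mathrm{APPROX}^X$ consists of the problems provably total in $\Th(X)\cup\APC$.

\begin{lemma}\label{lem:red}
If $R$ is Turing reducible, relative to $X$, to a problem provably total in $\TX$, then $R$ is provably total in $\TX$.
\end{lemma}

\begin{proof}
The statement that every sequence of correct answers leads the reduction to a solution of $R$ is a universal sentence true for $X$. By induction on its length, $\Tone$ proves that such a sequence exists, given that each query has an answer.
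\end{proof}

\section{An instance of the onto pigeonhole principle}\label{sec:instance}

We define a family of sets of oracle positions, show that it expands, and build the instance $\mathcal A_s$ from it. Throughout this section and the next, $s$ is sufficiently large and
$$
n:=s^6,\qquad \ell:=2s^9,\qquad D:=n\ell,\qquad A:=5s^8,\qquad \Delta:=n(s+1).
$$

\subsection{Codewords}

Let $p\in\{2,3\}$, and let $q=p^a$ be the least power of $p$ with $q\ge D$. Fix distinct points $y_{ji}\in\F_q$ for $j<n$, $i<\ell$, and an irreducible polynomial $E\in\F_q[t]$ of degree $\Delta$. Let $V_p$ be the set of polynomials over $\F_q$ of degree less than $\Delta$. For $z\in V_p$ put
$$
z_k:=z^{p^k}\bmod E,\qquad \gamma_{ji}(z):=\big(z_0(y_{ji}),\ldots,z_{s-1}(y_{ji})\big)\in\F_q^s .
$$
The maps $\gamma_{ji}$ are $\F_p$-linear. For $\tau:[n]\to[\ell]$ let $V_{p,\tau}$ be the common kernel of the maps $\gamma_{j\tau(j)}$, $j<n$. Its dimension over $\F_p$ is at least $a\Delta-ans=an$.

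\begin{lemma}\label{lem:chi}
There is an $\F_p$-linear map $\chi=(\chi_j)_{j<n}:V_p\to\F_p^n$ that maps every $V_{p,\tau}$ onto $\F_p^n$.
\end{lemma}

\begin{proof}
Choose $\chi$ at random. It fails for $\tau$ only if some nontrivial combination of the $\chi_j$ vanishes on $V_{p,\tau}$. This has probability at most $p^n p^{-an}=(p/q)^n$. There are $\ell^n$ choices of $\tau$, and $p\ell/q\le 3/n<1$.
\end{proof}

Fix such a $\chi$ for each $p$. Let $e_s$ be a number of length $s^{O(1)}$ that codes $s$ in unary and all choices made so far. We make the least possible choices, so $s\mapsto e_s$ is computable.

\begin{definition}\label{df:code}
A {\em codeword} is a pair $(p,z)$ with $p\in\{2,3\}$, $z\in V_p$ and $\chi(z)\in\{0,1\}^n$. We denote it by $z$. Its $j$-th {\em block} is the set of $\ell$ oracle positions
$$
T_{z,j}:=\big\{\langle s,p,j,i,\gamma_{ji}(z)\rangle\mid i<\ell\big\}\subseteq\N,
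$$
and $T_z$ is the disjoint union of its $n$ blocks. The block is {\em balanced} for an oracle $X$ if
$$
|X\cap T_{z,j}|=\ell/2-\chi_j(z).
$$
The codeword is a {\em solution} for $X$ if none of its blocks is balanced.
\end{definition}

Note that $|T_z|=D$, and that there are at most $2(3D)^\Delta\le 2^{s^8}$ codewords.

\subsection{Closures}

We include the proof of the following lemma of \cite{guv}.

\begin{lemma}\label{lem:exp}
Any $h\le 2^s$ codewords have at least $(D-4s^8)h$ positions in total.
\end{lemma}

\begin{proof}
Codewords with different $p$ have disjoint positions, so we may assume that all have the same $p$. Suppose they have fewer than $(D-4s^8)h$ positions. Each position corresponds to a point $(y_{ji},\gamma_{ji}(z))\in\F_q^{s+1}$. For $k<h\le p^s$ let $k_0,\ldots,k_{s-1}$ be the digits of $k$ in base $p$. Counting coefficients, we find a nonzero polynomial
$$\textstyle
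P(t,Y_0,\ldots,Y_{s-1})=\sum_{k<h}c_k(t)\,Y_0^{k_0}\cdots Y_{s-1}^{k_{s-1}},\qquad \deg c_k<D-4s^8,
$$
that vanishes at all these points. Since $E$ has no root in $\F_q$, we may divide by $E$ until some $c_k$ is not a multiple of $E$.

Let $z$ be one of the codewords. As $(p-1)s\Delta\le 4s^8$, the polynomial $P(t,z_0,\ldots,z_{s-1})$ has degree less than $D$. It vanishes at the $D$ points $y_{ji}$, so it is zero. Reducing modulo $E$ gives $\sum_{k<h}c_kz^k=0$ in the field $\F_q[t]/(E)$. Thus a nonzero polynomial of degree less than $h$ has $h$ roots, a contradiction.
\end{proof}

\begin{definition}
A set $K\subseteq\N$ {\em contains} the codeword $z$ if $T_z\subseteq K$. It is {\em closed} if it contains every codeword with at least $A$ positions in $K$. The least closed superset of $K$ is $\cl(K)$. We call $K$ {\em good} for $X$ if $\cl(K)$ contains no solution for $X$. A computation is {\em good} if the set of positions it queries is good.
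\end{definition}

Subsets of good sets are good. Singletons are closed and good.

\begin{lemma}\label{lem:closure}
If $|K|\le 2^s$, then $\cl(K)$ contains at most $|K|$ codewords and has size at most $D|K|$.
\end{lemma}

\begin{proof}
Start with $K$. As long as some codeword not yet chosen has at least $A$ positions in the current set, choose it and add its positions. After $h\le2^s$ steps the set has size at most $|K|+(D-A)h$. By Lemma~\ref{lem:exp} it has size at least $(D-4s^8)h$. Hence $h\le|K|/s^8$, and the process stops within that many steps. It stops at $\cl(K)$, having chosen all codewords contained in it.
\end{proof}

\subsection{Two involutions}

\begin{proposition}\label{prop:inst}
There are $\PVa$-functions that, with parameter $e_s$ and for every oracle $X$, compute an $\{f,g,c\}$-structure $\mathcal A_s$ on a universe $[m_s]$ and map every witness of $\OPHP$ in $\mathcal A_s$ to a codeword that is a solution for $X$.
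\end{proposition}

\begin{proof}
Block $j$ of a codeword $z$ has the following {\em tokens}:
\begin{itemize}\itemsep=0pt
\item[--] a positive token $\star$ if $\chi_j(z)=1$;
\item[--] a positive token $i$ for each $i<\ell$ such that $\langle s,p,j,i,\gamma_{ji}(z)\rangle\in X$;
\item[--] a fixed set of $\ell/2$ negative tokens.
\end{itemize}
The block is balanced exactly if it has equally many positive and negative tokens.

Let $N_p$ be the number of $z\in V_p$ with $\chi(z)=(1,\ldots,1)$. This is a power of $p$ and exceeds $1$, so Euclid's algorithm gives positive integers $c_2,c_3$ of length $s^{O(1)}$ with
$$
c_2N_2-c_3N_3=1.
$$
A {\em vertex} is a tuple $(p,h,z,\sigma)$, where $h<c_p$, $(p,z)$ is a codeword, and $\sigma$ picks one token $\sigma_j$ from each block of $z$. Its {\em sign} is $(-1)^{p+u+u'}$, where $u$ is the number of $j$ with $\chi_j(z)=0$ and $u'$ is the number of negative tokens in $\sigma$. We define two partial involutions on the vertices. Both reverse signs and are computable in polynomial time.

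The involution $\kappa$ is defined at the vertices whose codeword is not a solution. Take the first balanced block $j$, pair its $k$-th positive token with its $k$-th negative token, and replace $\sigma_j$ by its partner.

The involution $\iota$ is defined at all vertices but one. First let $\sigma\neq(\star,\ldots,\star)$, and let $j_0$ be least with $\sigma_{j_0}\neq\star$. Set $\tau(j):=\sigma_j$ if $\sigma_j$ is a positive token from $[\ell]$, and $\tau(j):=0$ otherwise. By Lemma~\ref{lem:chi} and Gaussian elimination, compute from $p$ and $\sigma$ some $v\in V_{p,\tau}$ such that $\chi(v)$ is the $j_0$-th unit vector. Replace $z$ by $z+v$ if $\chi_{j_0}(z)=0$, and by $z-v$ otherwise. This toggles $\chi_{j_0}(z)$. It preserves the other $\chi_j(z)$ and all values $\gamma_{j\tau(j)}(z)$, so each $\sigma_j$ is still a token of its block.

The vertices with $\sigma=(\star,\ldots,\star)$ have $\chi(z)=(1,\ldots,1)$. There are $c_2N_2$ positive and $c_3N_3$ negative ones, and linear algebra numbers both kinds. Let $\iota$ swap the $k$-th positive with the $k$-th negative one. A single positive vertex is left over, and it interprets $c$.

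Choose $m_s$ above the codes of all vertices. For a positive vertex $x$ put $f(x):=\iota(\kappa(x))$ and $g(x):=\kappa(\iota(x))$ whenever these are defined. In all other cases put $f(x):=x$ and $g(x):=x$. Then $g(c)=c$, so only a positive vertex $x$ can witness $\OPHP$.

Suppose neither $x$ nor $\iota(x)$, if defined, has a solution as its codeword. Then $f(x)=\iota\kappa(x)\neq c$ and $g(f(x))=\kappa\iota\iota\kappa(x)=x$. If $x\neq c$, then also $f(g(x))=\iota\kappa\kappa\iota(x)=x$. So $x$ is not a witness. Therefore every witness $x$ yields a solution, namely the codeword of $x$ or of $\iota(x)$.
\end{proof}

\section{Decision lists}\label{sec:lists}

Sections~\ref{sec:sens} and~\ref{sec:transport} prepare the Core Lemma, which is proved in Section~\ref{sec:core}. Section~\ref{sec:amalg} puts it in the form needed later.

A {\em partial oracle} is a finite partial function $\rho$ from $\N$ to $\{0,1\}$. A {\em decision list} is a finite sequence of partial oracles, its {\em entries}, such that every oracle extends at least one of them. The oracle $X$ {\em selects} the first entry that it extends. Entries at different places in the list count as different. The {\em width} of the list is the maximal size of an entry.

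We write $X\oplus S$ for $X$ with the positions in $S$ flipped, and $X\oplus i$ for $X\oplus\{i\}$. In each lemma only finitely many positions matter, namely those in the list and in the sets $T_z$. So we regard $X$ as a uniformly random point of a finite cube.

\subsection{Sensitivity}\label{sec:sens}

Given a decision list, let $\Sens(X)$ be the set of positions $i$ such that $X$ and $X\oplus i$ select different entries.

\begin{lemma}\label{lem:sens}
If the list has width at most $2^{s/2}$, then $\Pr\big[|\Sens(X)|>2^s\big]\le 2^{-s^8}$.
\end{lemma}

\begin{proof}
Let $W:=\lfloor 2^{s/2}\rfloor$, $r:=s^8$ and $u:=4r^2W$. Let $U(X)$ be the set of positions $i$ such that the entry $\rho_i$ selected by $X\oplus i$ comes before the one selected by $X$. For such $i$ we have $i\in\dom(\rho_i)$. Every other sensitive position is in the domain of the entry selected by $X$. Hence $|\Sens(X)|>2^s$ implies $|U(X)|\ge u$.

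Call an $r$-element set $R\subseteq U(X)$ {\em free} if $\dom(\rho_i)\cap R=\{i\}$ for all $i\in R$. A random $r$-element subset of a $u$-element subset of $U(X)$ fails to be free with probability at most $r^2W/u=1/4$. So, if $|U(X)|\ge u$, there are at least $\frac12\binom ur\ge\frac12(4rW)^r$ free sets.

On the other hand, a pair $(X,R)$ with $R$ free is determined by $X\oplus R$ and a sequence in $[W]^r$. To see this, let $\emptyset\neq R'\subseteq R$. The oracle $X\oplus R'$ extends $\rho_i$ for $i\in R'$, so it selects an earlier entry than $X$ does. The domain of this entry must meet $R'$. One number below $W$ names a position in the intersection. Flip it back and repeat.

Comparing the two counts gives $\Pr[|U(X)|\ge u]\le 2(4r)^{-r}\le2^{-r}$.
\end{proof}

\subsection{A transport}\label{sec:transport}

The uniform distribution conditioned on $z$ being a solution can be moved to the uniform distribution by flipping at most one bit in each block.

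\begin{lemma}\label{lem:transport}
Let $z$ be a codeword. To each $X$ for which $z$ is a solution one can assign a random set $S\subseteq T_z$ such that:
\begin{enumerate}\itemsep=0pt
\item[(a)] the sets $S\cap T_{z,j}$, $j<n$, are independent, each has at most one element, and each is empty with probability at least $1/3$;
\item[(b)] each position belongs to $S$ with probability at most $2/\ell$;
\item[(c)] writing $P_z(X,Y):=\Pr[X\oplus S=Y]$, we have for every $Y$
$$\textstyle
\sum_X P_z(X,Y)\ \le\ \delta:=e^{-s^{3/2}/3},
$$
where $X$ ranges over the oracles for which $z$ is a solution.
\end{enumerate}
\end{lemma}

\begin{proof}
We treat the blocks independently. Fix one, and let $\theta\in\{\ell/2-1,\ell/2\}$ be the number of ones that makes it balanced. Put $b(k):=\binom\ell k2^{-\ell}$. For $k\neq\theta$ define
$$
B(k):=\begin{cases}\sum_{k'\ge k}b(k')&\text{if }k>\theta,\\ \sum_{k'\le k}b(k')&\text{if }k<\theta,\end{cases}
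\qquad\qquad m(k):=\frac{b(\theta)B(k)}{b(k)} .
$$
Since $b$ is log-concave, $b(k+i)/b(k)\le b(\theta+i)/b(\theta)$ for $k>\theta$ and $i\ge0$. Summing over $i$ gives $m(k)\le\sum_{k'\ge\theta}b(k')\le 2/3$. In the same way $m(k)\le2/3$ for $k<\theta$.

Suppose $X$ has $k$ ones in the block. With probability $1-m(k)$ flip nothing. Otherwise flip a uniformly chosen one if $k>\theta$, and a uniformly chosen zero if $k<\theta$. In both cases there are at least $\ell/2$ positions to choose from. This gives (a) and (b).

For (c), give mass $2^{-\ell}$ to each unbalanced pattern on the block and apply the move. For $k>\theta$, the patterns with $k$ ones then have total mass
$$
b(k)(1-m(k))+b(k+1)m(k+1)=b(k)-b(\theta)\big(B(k)-B(k+1)\big)=(1-b(\theta))\,b(k),
$$
where the terms for $k+1$ vanish if $k=\ell$. The case $k<\theta$ is symmetric. The patterns with $\theta$ ones have total mass
$$
b(\theta)\big(B(\theta+1)+B(\theta-1)\big)=(1-b(\theta))\,b(\theta).
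$$
Patterns with equally many ones have equal mass, so every pattern has mass $(1-b(\theta))2^{-\ell}$.

Thus the sum in (c) is a product of $n$ factors of the form $1-b(\theta)$. As $b(\theta)\ge1/(2\sqrt\ell)$, it is at most $\exp(-n/(2\sqrt\ell))\le\delta$.
\end{proof}

\subsection{The Core Lemma}\label{sec:core}

\begin{lemma}[Core Lemma]\label{lem:core}
Consider a decision list of width at most $2^{s/2}$. Suppose some of its entries $\rho$ are labelled, each by a codeword $z$ with $|T_z\cap\dom(\rho)|\le\ell/16$. Then the probability that $X$ selects an entry whose label is a solution for $X$ is at most $2^{-2s}$.
\end{lemma}

\begin{proof}
For an oracle $Y$, let $\mathcal Z(Y)$ consist of the label of the entry selected by $Y$, if there is one, and all codewords with at least $A$ positions in $\Sens(Y)$. If $|\Sens(Y)|\le2^s$, then $|\mathcal Z(Y)|\le2^s+1$ by Lemma~\ref{lem:closure}. There are at most $2^{s^8}$ codewords altogether, so Lemma~\ref{lem:sens} gives, for uniform $Y$,
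\begin{equation}\label{eq:Z}
\E\,|\mathcal Z(Y)|\le 2^s+2 .
\end{equation}

\noindent{\em Claim.} Suppose $X$ selects an entry $\rho$ whose label $z$ is a solution for $X$. Let $Y:=X\oplus S$ with $S$ from Lemma~\ref{lem:transport}. Then $\Pr[z\in\mathcal Z(Y)]\ge1/(16n)$.

\medskip

\noindent{\em Proof of the Claim.}
If $Y$ selects $\rho$ with probability at least $1/8$, we are done. Assume it does not. By Lemma~\ref{lem:transport}(b), $S$ meets $\dom(\rho)$ with probability at most $1/8$. So with probability at least $3/4$, the oracle $Y$ extends $\rho$ but selects an earlier entry. As $X$ does not extend that entry, its domain contains some $i\in S$. Then $Y\oplus i$ does not extend it either, so $i\in\Sens(Y\oplus i)$. Therefore
\begin{equation}\label{eq:pivot}
\textstyle 3/4\ \le\ \sum_{i\in T_z}\Pr\big[i\in S\text{ and }i\in\Sens(Y\oplus i)\big].
\end{equation}

Let $i\in T_{z,j}$ and put $Y_j:=X\oplus(S\setminus T_{z,j})$. This oracle is independent of $S\cap T_{z,j}$. It equals $Y\oplus i$ when $i\in S$, and it equals $Y$ when $S\cap T_{z,j}=\emptyset$. By Lemma~\ref{lem:transport}(a) and (b), the $i$-th term of \eqref{eq:pivot} is at most
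$$
\frac2\ell\,\Pr[i\in\Sens(Y_j)]\ \le\ \frac6\ell\,\Pr[i\in\Sens(Y)] .
$$
Summing over $i$ gives $\E\,|T_z\cap\Sens(Y)|\ge\ell/8$. Since $A\le\ell/16$ and $|T_z|=n\ell$, the intersection has size at least $A$ with probability at least $1/(16n)$.\hfill$\dashv$

\medskip

Let $\mathcal E$ be the event in the statement, and for $X\in\mathcal E$ let $z(X)$ be the selected label. Let $\mu$ be the probability of a single point of the cube. The Claim and Lemma~\ref{lem:transport}(c) give
$$
\frac{\Pr[\mathcal E]}{16n}\ \le\ \mu\sum_{X\in\mathcal E}\ \sum_{Y:\,z(X)\in\mathcal Z(Y)}P_{z(X)}(X,Y)
\ \le\ \mu\sum_Y\ \sum_{z\in\mathcal Z(Y)}\delta\ =\ \delta\cdot\E\,|\mathcal Z(Y)| .
$$
By \eqref{eq:Z}, $\Pr[\mathcal E]\le16n\delta(2^s+2)\le2^{-2s}$.
\end{proof}

\subsection{Amalgamation}\label{sec:amalg}

A union of good sets need not be good. It almost always is good if the sets are few and a decision list selects them.

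\begin{lemma}\label{lem:amalg}
Let $c\le s/40$. Suppose that to each entry $\rho$ of a decision list there are assigned closed sets $K_1,\ldots,K_c$ whose union includes $\dom(\rho)$ and has size at most $2^{s/2}$. With probability at least $1-2^{-3s/2}$, the following holds for the selected entry: if each $K_i$ is good, then so is their union.
\end{lemma}

\begin{proof}
Call a codeword {\em new} for an entry if it is contained in $\cl(\bigcup_iK_i)$ but in no $K_i$. By Lemma~\ref{lem:closure} there are at most $2^{s/2}$ new codewords. Since the $K_i$ are closed, each new codeword has at most $cA\le\ell/16$ positions in $\dom(\rho)$. If all $K_i$ are good and their union is not, then some new codeword is a solution.

For each $h\le2^{s/2}$, label every entry by its $h$-th new codeword, if it has one, and apply the Core Lemma. The union bound finishes the proof.
\end{proof}

Call a decision list {\em closed} if all its entries have closed domains. Its {\em error} is the probability that the domain of the selected entry is not good. A list {\em refines} another if its selected entry always determines and extends the entry selected in the other.

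\begin{lemma}\label{lem:ext}
Let $\mathcal L$ be a closed list of width at most $W$ and error at most $\epsilon$. Let $2\le c+1\le s/40$ and $(c+1)DW\le2^{s/2}$. All decision trees below have depth at most $W$.
\begin{enumerate}\itemsep=0pt
\item[(a)] Suppose a decision tree is attached to each entry of $\mathcal L$. Then $\mathcal L$ has a closed refinement of width at most $2DW$ and error at most $\epsilon+W2^{-3s/2}$, whose selected entry includes all queries of the attached tree.
\item[(b)] Suppose a finite sequence of $c$-tuples of decision trees is attached to each entry of $\mathcal L$. Then $\mathcal L$ has a closed refinement of width at most $(c+1)DW$ and error at most $\epsilon+2^{-3s/2}$, whose selected entry determines the first tuple all of whose trees accept with good computations, or determines that there is none.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), handle one query at a time. An entry $\rho$ of the current list determines the next query $i$ of its tree, unless the tree has halted. Apply Lemma~\ref{lem:amalg} to the closed sets $\dom(\rho)$ and $\{i\}$, and replace $\rho$ by all its extensions to $\cl(\dom(\rho)\cup\{i\})$. Each round adds at most $2^{-3s/2}$ to the error. At every stage, a domain is the closure of an original domain together with at most $W$ queries. So it has size at most $2DW$ by Lemma~\ref{lem:closure}.

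For (b), call a partial oracle $\sigma$ a {\em certificate} for a tuple of trees if:
\begin{itemize}\itemsep=0pt
\item[--] it determines accepting computations of the trees, with query sets $Q_1,\ldots,Q_c$;
\item[--] its domain is $\cl(Q_1)\cup\cdots\cup\cl(Q_c)$;
\item[--] according to $\sigma$, no $\cl(Q_i)$ contains a solution.
\end{itemize}
An oracle extends a certificate exactly if all $c$ trees accept with good computations. Replace each entry $\rho$ by the partial oracles $\rho\cup\sigma$, where $\sigma$ runs through the certificates compatible with $\rho$ in the order of their tuples, followed by $\rho$ itself. The new list selects the required tuple.

Each new domain is a union of $c+1$ closed sets. One of them is $\dom(\rho)$, and the others are good whenever the entry is selected. The closure of the union is the closure of at most $(c+1)W$ positions, so it has size at most $(c+1)DW$. Apply Lemma~\ref{lem:amalg}, and replace each entry by all its extensions to the closure of its domain.
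\end{proof}

\section{The independence theorem}\label{sec:proofs}

We first treat PLS alone, which shows the idea. Then we build the model for Theorem~\ref{thm:main}.

\subsection{Proof of Theorem~\ref{thm:quant}}

Let $\mathcal A_s$ be given by Proposition~\ref{prop:inst}. Let $F$ be the instance of $\ITER$, and put $W:=\lfloor2^{s/3}\rfloor$. Start from the list whose only entry is empty. Apply Lemma~\ref{lem:ext}(b) with $c=1$ to determine the largest $y$ such that $F(y)>y$ and the computation of $F(y)$ is good, if there is such a $y$.

Then apply Lemma~\ref{lem:ext}(a), with $2DW$ in place of $W$, to the following tree. It computes $F(0)$ and, if $y$ exists, also $y':=F(y)$ and $F(y')$. If these values reveal a witness of $\ITER$, it applies $h$ to this witness and then the decoding map of Proposition~\ref{prop:inst}. If the result is a codeword $z$, it queries all of $T_z$. The final list has error at most $(1+2DW)2^{-3s/2}\le2^{-s}$.

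Suppose the domain of the selected entry is good. If $F(0)=0$, then $0$ is a witness. Otherwise $y$ exists, since the computation of $F(0)$ is good. The computation of $F(y')$ is good too, and $y'>y$, so $F(y')\le y'$ by the choice of $y$. Hence $y$ or $y'$ is a witness. In either case the tree finds a witness. If $h$ mapped it to a witness of $\OPHP$, then the selected domain would contain a solution, which it does not.\qed

\subsection{The model}

Let $\PVa^+$ extend $\PVa$ by a function symbol $\mu_{\bar f}$ for each nonempty tuple $\bar f$ of $\PVa$-functions of equal arity. Its interpretation depends on $X$ and $s$:
\begin{quote}
$\mu_{\bar f}(b,\bar a)$ is the least $w<b$ such that, for each $i$, we have $f_i(w,\bar a)=0$ and the computation of $f_i(w,\bar a)$ is good. It is $b$ if there is no such $w$.
\end{quote}
Goodness and these functions are first-order definable in $\langle\N,X\rangle$ with parameter $s$.

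We also need {\em seeds} $r_{s,l,i}\in[2^{s^l}]$, for $s,l\in\N$ and $i<s$. For $k\in\N$ put
$$
B_{s,k}:=\{e_s\}\cup[s^k]\cup\{r_{s,l,i}\mid l<k,\ i<s\}.
$$

\begin{lemma}\label{lem:as}
For almost every $X$, the seeds can be chosen so that the following hold for every $k\in\N$ and every tuple $\bar\tau$ of $\PVa^+$-terms.
\begin{enumerate}\itemsep=0pt
\item[(a)] For every $f\in\PVa$, all large $s$ and all $\bar a$ from $B_{s,k}$, the computation of $f$ on $\bar\tau(\bar a)$ is good.
\item[(b)] For every $\PVa^+$-term $\sigma$ and first-order $\PVa$-formula $\vartheta$, there is $l$ such that the following holds for all large $s$ and all $\bar a$ from $B_{s,k}$. If $b:=\sigma(\bar a)>0$ and at least half of the numbers $y<b$ satisfy $\vartheta(y,\bar\tau(\bar a))$ in $\langle\N,X\rangle$, then so does $r_{s,l,i}\bmod b$ for some $i<s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $X$ and the seeds uniformly and independently. Fix one of the countably many requirements. There are $s^{O(1)}$ tuples $\bar a$, and the values of all subterms have length $s^{O(1)}$.

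For (a), fix the seeds and $\bar a$. Starting from the list whose only entry is empty, evaluate the subterms of $f(\bar\tau(\bar a))$ from the inside out. Use Lemma~\ref{lem:ext}(a) for symbols of $\PVa$, and Lemma~\ref{lem:ext}(b) for the symbols $\mu_{\bar f}$. At each step the selected entry determines the values found so far, and hence the trees to be attached next.

After constantly many steps we have a closed list of width $s^{O(1)}$ and error $s^{O(1)}2^{-3s/2}$, whose selected entry includes the queries of the final computation of $f$. So the requirement fails at $s$ with probability at most $s^{O(1)}2^{-3s/2}$.

For (b), take $l\ge k$ so large that $b\le2^{s^l}$ for all large $s$. The seeds $r_{s,l,i}$ are independent of $X$ and of the seeds in $B_{s,k}$. Each of them has any given residue modulo $b$ with probability at least $1/(2b)$. So the requirement fails at $s$ with probability at most $s^{O(1)}(3/4)^s$.

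Both bounds are summable over $s$. By the Borel--Cantelli lemma, almost surely every requirement holds for all large $s$. Now apply Fubini's theorem.
\end{proof}

Fix such an $X$ and such seeds. Let $M$ be a proper elementary extension of $\langle\N,X\rangle$ expanded by the function $(s,l,i)\mapsto r_{s,l,i}$, and fix a nonstandard $s\in M$. All notions above make sense in $M$ for this $s$. Define
$$
N:=\big\{\tau(\bar a)\ \big|\ \tau\text{ is a }\PVa^+\text{-term and }\bar a\text{ is from }B_{s,k}\text{ for some }k\in\N\big\}\subseteq M .
$$
This is a $\PVa$-substructure of $M$. It contains $s$ and $e_s$, and it has the following properties.
\begin{enumerate}\itemsep=0pt
\item[(N1)] Every computation of a $\PVa$-function on arguments from $N$ is good.
\item[(N2)] Let $0<b\in N$. If $U\subseteq[b]$ is definable in $M$ by a $\PVa$-formula with parameters from $N$, and $|U|\ge b/2$ in $M$, then $U\cap N\neq\emptyset$.
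\item[(N3)] If $a\in N$, then $N$ contains every $i\in M$ that is at most the length of $a$.
\item[(N4)] For $b,\bar a$ from $N$, we have $N\models\exists w{<}b\,\bigwedge_if_i(w,\bar a)=0$ if and only if $M$ contains such a $w$ for which each of the computations $f_i(w,\bar a)$ is good.
\end{enumerate}
Properties (N1) and (N2) follow from Lemma~\ref{lem:as} by elementarity. Property (N3) holds because every element of $N$ has length less than $s^k$ for some $k\in\N$. In (N4), the forward direction is (N1), and the backward direction holds because $N$ is closed under $\mu_{\bar f}$.

\subsection{Proof of Theorem~\ref{thm:main}}

We show that $N$ satisfies $\TX$ and that $\OPHP[\PVa]$ fails in $N$. As a substructure of $M$, it satisfies $\Th(X)$.

\medskip

\noindent{\em Claim 1.} $N\models\Tone$.

\medskip

\noindent{\em Proof of Claim 1.}
Suppose $u_0\in N$ satisfies $\exists w{<}t(u,\bar a)\;\psi(u,w,\bar a)$ in $N$, where $\psi$ is quantifier free. Choose a positive $b\in N$ that bounds $t(u,\bar a)$ for all $u\le u_0$. Let $f(v,b,\bar a)$ write $v=ub+w$ with $w<b$, and output $0$ exactly if $w<t(u,\bar a)$ and $\psi(u,w,\bar a)$. Put
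$$
v_0:=\mu_f\big((u_0+1)b,\,b,\,\bar a\big)\in N.
$$
By (N1), every $v<(u_0+1)b$ in $N$ with $f(v,b,\bar a)=0$ competes in this minimization. Such a $v$ exists, so $f(v_0,b,\bar a)=0$, and $v_0$ is the least one. Thus $\lfloor v_0/b\rfloor$ is the least element satisfying the formula in $N$.\hfill$\dashv$

\medskip

\noindent{\em Claim 2.} $N\models\APC$.

\medskip

\noindent{\em Proof of Claim 2.}
Let $\mathbb A$ be a $\mathrm P^{\mathrm{NP}}$ machine with queries given by $f$ and $t$, and let $a>0$ and $\bar z$ be from $N$. In $M$, let $G(u)$ be the output of $\mathbb A$ on $(u,\bar z)$ when a query $q$ is answered positively exactly if some $w<t(q)$ has $f(w,q)=0$ with a good computation. The function $G$ is definable in $M$ from $s$ and $\bar z$, and it takes at most $a$ values on $[a]$. By (N2), there is $v<2a$ in $N$ that is not among them.

Now let $u<a$ be in $N$, and let $\pi\in N$ be a computation of $\mathbb A$ on $(u,\bar z)$ in the sense of $N$. By (N3), every query recorded in $\pi$ belongs to $N$. By (N4), its recorded answer is the one used to define $G$. So, by induction in $M$, the sequence $\pi$ follows the run that defines $G(u)$. Its output is therefore $G(u)\neq v$.\hfill$\dashv$

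\medskip

\noindent{\em Claim 3.} $N\models\varphi[\PVa]$ for every weak principle $\varphi$.

\medskip

\noindent{\em Proof of Claim 3.}
Write $\varphi=\exists\bar y\bigvee_i\bigwedge_j\lambda_{ij}$, with language $L$. Consider a structure on $[m]$ computed by $\PVa$-functions, where $m$ and the parameters $\bar z$ are in $N$. If $m$ is standard, then $[m]\subseteq N$ and there is nothing to prove. So let $m$ be nonstandard. Then $d_\varphi(m)\le b/2$ in $M$, where $b:=s_L(m)\in N$.

Number the cells by $[b]$, and let $g(x,m,\bar z)\in\PVa$ compute the value of cell $x$. Call a cell good if this computation is good. By (N1), all cells in $N$ are good. By (N2), fewer than $b/2$ cells fail to be good. Hence the good cells verify $\varphi$ in $M$. That is, there are $i$ and a tuple $\bar y$ from $[m]$ in $M$ such that all $\lambda_{ij}(\bar y)$ are true and mention only good cells.

Let $f_j(w,m,\bar z)$ decode $w$ as a tuple from $[m]$ and output $0$ exactly if $\lambda_{ij}$ holds for it. We let it query the oracle only by running $g$ on the cell that the literal mentions, if there is one. The code of $\bar y$ gives all $f_j$ the value $0$ with good computations. By (N4), $N$ contains a witness of $\varphi$.\hfill$\dashv$

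\medskip

Finally, $\mathcal A_s$ is computed by $\PVa$-functions with parameter $e_s\in N$. Suppose $N$ contains a witness of $\OPHP$ in $\mathcal A_s$. Proposition~\ref{prop:inst} holds in $M$, so $N$ contains a codeword $z$ that is a solution. The function that on input $(e_s,z)$ queries all of $T_z$ then has a computation that is not good. This contradicts (N1).\qed

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Let $R$ be the problem that asks, given $e$, for a witness of $\OPHP$ in the structure computed by the functions of Proposition~\ref{prop:inst} with parameter $e$. It belongs to $\mathrm{PPAD}^X$ for every $X$. For almost every $X$, the model $N$ shows that $\TX$ does not prove $R$ total.

The theory $\TX$ proves $\ITER[\PVa]$ by \cite{bk}, and it contains $\WPHP[\PVa]$. So, by Lemma~\ref{lem:red}, it proves the totality of every problem that is Turing reducible, relative to $X$, to one in $\mathrm{PLS}^X$, $\mathrm{PWPP}^X$ or $\mathrm{APPROX}^X$.
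\end{proof}

\section{Discussion}

We close with three limits of Theorem~\ref{thm:main}.

First, it concerns $\OPHP$ and the principles to which it reduces, and not all strong principles. In this form the restriction cannot be dropped, since the ordering principle $\mathit{HOP}$ is strong \cite{mul} and provable in $\APC$ \cite{kt}. We do not know a model-theoretic description of the principles that are provable from $\Th(X)\cup\Tone$ for almost every $X$. The retraction weak pigeonhole principle shows that validity, the criterion of Theorem~\ref{thm:riis}, is not the answer.

Second, without $\Th(X)$ the principle $\OPHP$ is unprovable at every level of bounded arithmetic \cite{kpw,pbi}, whereas our model does not reach $\mathsf T^2_2(\alpha)$. The obstacle is concrete. The first codeword without a balanced block is a solution, and it is selected by purely negative information. The Core Lemma says that decision lists cannot imitate this selection. For higher levels one needs a notion of goodness that also applies to negative information.

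Third, we separate in one direction only. Whether PLS, PWPP or PPA can fail to be contained in PPAD relative to a random oracle is not addressed here. Such results would seem to require Nullstellensatz lower bounds that tolerate the axioms $\Th(X)$.

\end{document}
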